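# An elementary proof of the geometric characterisation of real C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chu characterised the open positive cones of unital real C\*-algebras as the Finsler symmetric cones with an orientable extension. We give a short direct proof. It uses calculus, the Hahn–Banach and Krein–Milman theorems, and elementary spectral theory. It needs no theory of Jordan algebras, Lie groups or bounded symmetric domains. We make explicit two conventions on which Chu's proof relies, and show by examples that the statement is false without either.

## 1. The theorem

### Definitions

We follow [C1]. Let $\Omega$ be an open convex cone in a real Banach space $V\ne0$, ordered by $\overline\Omega$. For $p\in\Omega$ put
$$\|v\|_p=\inf\{\lambda>0:-\lambda p\le v\le\lambda p\}.$$
The cone is *normal* if $0\le x\le y$ implies $\|x\|\le\gamma\|y\|$ for a constant $\gamma$. Equivalently, each $\|\cdot\|_p$ is an equivalent norm on $V$. Put
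$$G=G(\Omega)=\{g\in GL(V):g\Omega=\Omega\},\qquad \mathfrak g=\{X\in L(V):\exp tX\in G\text{ for all }t\in\mathbb R\}.$$
The cone is *linearly homogeneous* if $G$ is transitive on it.

A *tangent norm* is a continuous family of norms $\nu(p,\cdot)$, $p\in\Omega$, locally uniformly equivalent to the norm of $V$. On a normal cone the standard one is $\tau(p,v)=\|v\|_p$. A *symmetry* at $p$ is an analytic involution of $\Omega$ that preserves $\nu$ and has $p$ as an isolated fixed point. A *Finsler symmetric cone* is a cone with a $G$-invariant tangent norm and a unique symmetry $s_p$ at each point.

Fix $e$ in such a cone and write $s=s_e$. Orientations are defined in terms of the infinitesimal transvections $\ell_a$, $a\in V$. Here $\ell_a$ is the complete vector field whose flow permutes the symmetries and which satisfies
$$\ell_a(e)=a,\qquad ds(x)\,\ell_a(x)=-\ell_a(s(x)).\tag{1}$$
Put $L_a=d\ell_a(e)$. An *orientation* is a continuous, additive, positively homogeneous map $J:\Omega\to\{X\in\mathfrak g:Xe=0\}$ whose linear extension to $V=\Omega-\Omega$ satisfies
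$$J(J(a)b)=[L_b,L_a].\tag{2}$$
The extension is bounded, being continuous at $e$.

An *orientable extension* of $\Omega$ consists of a normal, linearly homogeneous Finsler symmetric cone $\widetilde\Omega\subset\widetilde V$, an orientation $J$ of it, and a linear isometry $\varphi$ of $\widetilde V$, such that
$$V=\{v:\varphi v=v\},\qquad\Omega=\widetilde\Omega\cap V,\qquad\varphi(J(a)b)=J(\varphi b)\varphi a.\tag{3}$$
By bilinearity, it does not matter whether (2) and (3) are imposed on the cone or on the whole space.

We read the last definition with two conventions.

**(A)** The map $\varphi$ is surjective and is isometric for one of the order-unit norms of $\widetilde V$.

**(B)** Either the tangent norm of $\widetilde\Omega$ is $\tau$, or it is arbitrary and the fields $\ell_a$ are linear.

> **Theorem** (Chu [C1]). For an open cone $\Omega$ in a real Banach space $V$, the following are equivalent.
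>
> (i) In an equivalent norm, $V$ is the hermitian part of a unital real C\*-algebra with positive cone $\overline\Omega$.
>
> (ii) $\Omega$ is a Finsler symmetric cone with an orientable extension.

Neither convention is written into the definitions of [C1], but the proof there uses both. It uses (A) to infer that $\varphi$ is a Jordan automorphism. It quotes the linearity in (B) from [C2] as automatic. Section 5 shows that linearity is not automatic, and that **the theorem is false if either convention is dropped**. Convention (B) excludes no tangent norm on the cone of a C\*-algebra (Remark 6).

### Earlier proofs and what is new

Chu's proof of (ii)⇒(i) has three stages, each resting on substantial earlier work.

1. The Lie-theoretic main theorem of [C2] gives a JB-algebra.
2. Wright's theorem on JB\*-algebras and Upmeier's holomorphic characterisation [U] give a complex C\*-algebra.
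3. Results of Cohn and Størmer on reversible Jordan algebras give the real algebra.

For the tangent norm $\tau$, stage 1 can now be replaced by a theorem of Roelands and Tiersma [RT], which builds on [LRW]. Their theorem needs no smoothness. Its proof passes through cones of semicontinuous affine functions, Hua's identity and quadratic Jordan algebras. Once $J(a)a=0$ is known, stage 2 can be replaced by the Alfsen–Shultz theorem on dynamical correspondences [AS, Ch. 6]. This is the simplest route I know in the literature, and it still constructs a JB-algebra first.

Two related results have different hypotheses. Niestegge [N] obtains a C\*-algebra from a dynamical correspondence in a more general setting, assuming that squares are positive. Tiersma [T] characterises C\*-algebras among operator systems, using [RT].

The new proof omits the JB-algebra altogether. The geometry supplies only a commutative product with $L_a\in\mathfrak g$ (Section 2). We then prove associativity *before* any positivity or norm identity, so that these follow from ordinary spectral theory (Section 3). The real algebra is a fixed-point algebra (Section 4). None of the results above is used. The proof of (ii)⇒(i) also uses neither linear homogeneity nor the Finsler structure of the smaller cone $\Omega$.

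## 2. From the symmetry to a product

In Sections 2 and 3, $\Omega$ is a normal open cone. Let $S_p$ be the weak\* compact convex set of positive functionals with $f(p)=1$. Its extreme points are the *pure states*. We use these standard consequences of the Hahn–Banach and Krein–Milman theorems:

- $v\ge0$ if and only if $f(v)\ge0$ for all pure $f\in S_p$;
- the dual unit ball of $\|\cdot\|_p$ is $\operatorname{conv}(S_p\cup-S_p)$, and its extreme points are the pure states and their negatives.

**Lemma 1.** *Let $T:(V,\|\cdot\|_x)\to(V,\|\cdot\|_y)$ be a surjective linear isometry that maps some point of $\Omega$ into $\Omega$. Then $T\in G$ and $Tx=y$.*

*Proof.* For pure $f\in S_y$, the functional $f\circ T$ is extreme in the dual ball, so it lies in $S_x$ or $-S_x$. It is positive at a point of $\Omega$, so it lies in $S_x$. Hence $T$ is positive and $Tx=y$. The same argument applies to $T^{-1}$. ∎

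**Lemma 2.** *Let $s$ be a $\tau$-symmetry at $e$, and put $P(x)=-ds(x)$. Then $P(e)=I$, and $P(x)\in G$ and $P(x)x=s(x)$ for all $x\in\Omega$.*

*Proof.* The operator $R=ds(e)$ is an involution. The map $\chi(x)=x-e+R(s(x)-e)$ has derivative $2I$ at $e$, so it is a local chart, and $\chi\circ s=R\circ\chi$. Since $e$ is an isolated fixed point, $R$ fixes no nonzero vector. Thus $R=-I$.

Each $P(x)$ is a surjective isometry from $\|\cdot\|_x$ to $\|\cdot\|_{s(x)}$. By Lemma 1, the open set $\{x:P(x)x\in\Omega\}$ equals the relatively closed set $\{x:P(x)x=s(x)\}$. It contains $e$, so it is all of $\Omega$. Lemma 1 now gives $P(x)\in G$. ∎

**Lemma 3.** *Let $\Omega$ be a normal Finsler symmetric cone satisfying (B). Then $a\circ b=L_ab$ is a bounded commutative bilinear product with unit $e$, and $L_a\in\mathfrak g$ for all $a$. Every $g\in G$ with $ge=e$ preserves $\circ$. Hence every $X\in\mathfrak g$ with $Xe=0$ is a derivation of $\circ$.*

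*Proof.* Evaluating (1) at $e$ gives $ds(e)=-I$. Differentiating (1) at $e$ then gives
$$a\circ b=\tfrac12\,d^2s(e)(a,b).\tag{4}$$
So $\circ$ is bounded, bilinear and commutative. If $g\in G$ fixes $e$, then $gsg^{-1}=s$ by uniqueness of the symmetry, so $g$ preserves $\circ$. Differentiating $g=\exp tX$ gives the claim about derivations.

It remains to show that $L_ae=a$ and $L_a\in\mathfrak g$. If $\ell_a$ is linear, then $\ell_a=L_a$ and both are immediate. If $\nu=\tau$, use Lemma 2 and note that $dP(e)a=-2L_a$. Differentiating $P(x)x=s(x)$ at $e$ gives $L_ae=a$. Moreover
$$\exp tL_a=\lim_{n\to\infty}P\Big(e-\frac{ta}{2n}\Big)^n$$
is positive for every real $t$, so $L_a\in\mathfrak g$. ∎

## 3. From the product to a C\*-algebra

**Proposition 4.** *Let $a\circ b=L_ab$ be a bounded commutative bilinear product on $V$ with unit $e\in\Omega$ and with all $L_a\in\mathfrak g$. Let $J:V\to L(V)$ be a bounded linear map that satisfies (2) and whose values are derivations of $\circ$. Then*
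$$ab=a\circ b-iJ(a)b,\qquad(a+ib)^*=a-ib\qquad(a,b\in V)$$
*make $A=V+iV$ a unital complex C\*-algebra. Its positive cone is $\overline\Omega$, and its norm on $V$ is $\|\cdot\|_e$.*

*Proof.* Write $\|\cdot\|=\|\cdot\|_e$ and $m(a)=\min_{f\in S_e}f(a)$. Then $a\ge0$ if and only if $m(a)\ge0$, and $\|a\|=\max(|m(a)|,|m(-a)|)$. The key observation is that
$$f\in S_e,\quad f(a)=m(a)\quad\Longrightarrow\quad f(a\circ b)=m(a)f(b)\ \text{ for all }b\in V.\tag{5}$$
Indeed, the function $t\mapsto f\big(\exp(tL_b)(a-m(a)e)\big)$ is nonnegative and vanishes at $0$, so its derivative vanishes there.

By (5), $m(a)$ and $-m(-a)$ are eigenvalues of the adjoint of $L_a$. In particular $\|a\|^n\le\|L_a^n\|$.

**Step 1: $J(a)a=0$.** Put $D=J(a)$ and $c=Da$. By (2), $J(c)=0$, and hence $[L_a,L_c]=J(J(c)a)=0$. Let $\delta X=[X,L_a]$ for $X\in L(V)$. Since $D$ is a derivation, $\delta D=L_c$, and so $\delta^2D=0$. Leibniz's rule gives $\delta^n(D^n)=n!\,L_c^n$. Therefore
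$$n!\,\|c\|^n\le(\|\delta\|\,\|D\|)^n\quad\text{for all }n,$$
which forces $c=0$.

**Step 2: $A$ is associative.** By Step 1, the bracket $\{a,b\}=J(a)b$ is skew. It is therefore a derivation in each variable. So for $a,b,c\in V$, both $(ab)c$ and $a(bc)$ have imaginary part
$$-\big(a\circ\{b,c\}+b\circ\{a,c\}+c\circ\{a,b\}\big).$$
Their real parts differ by
$$(a\circ b)\circ c-a\circ(b\circ c)-\{\{a,b\},c\}-\{\{b,c\},a\}.$$
This is zero, because (2) says that $\{\{a,b\},c\}=b\circ(a\circ c)-a\circ(b\circ c)$.

Skewness gives $(ab)^*=ba$, and $e$ is a unit because derivations kill it. Thus $A$ is a unital Banach \*-algebra in a norm equivalent to $\|a\|+\|b\|$. Write $\sigma$ for its spectrum and $r$ for its spectral radius. Since $a\circ b=\frac12(ab+ba)$,
$$\exp(ta)=\exp(tL_a)e\in\Omega\qquad(a\in V,\ t\in\mathbb R).$$

**Step 3: $a^2\ge0$ for $a\in V$.** Suppose $m(a^2)=-\kappa^2<0$, attained at $f$. By (5), $f(a^{2n})=(-\kappa^2)^n$. Then
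$$0<f\big(\exp(ta)+\exp(-ta)\big)=2\cos\kappa t\quad\text{for all }t,$$
which is absurd.

**Step 4: for $a\in V$, the spectrum $\sigma(a)$ is real, with minimum $m(a)$.** If $a\ge0$, then $\frac d{dt}\exp(-ta)=-\exp(-tL_a)a\le0$. So $0\le\exp(-ta)\le e$ for $t\ge0$, and this boundedness forces $\operatorname{Re}\sigma(a)\ge0$. By translation, $\operatorname{Re}\sigma(a)\ge m(a)$ for every $a\in V$.

If $\alpha+i\beta\in\sigma(a)$, then $-\beta^2\in\sigma((a-\alpha e)^2)$, so $\beta=0$ by Step 3. If $a-m(a)e$ had an inverse $b$, then $b\in V$ and $(a-m(a)e)\circ b=e$, contradicting (5). This proves the claim. Consequently
$$a\ge0\iff\sigma(a)\subset[0,\infty),\qquad\|a\|=r(a).\tag{6}$$

**Step 5: $z^*z\ge0$ for $z\in A$.** For $y=a+ib$ we have $y^*y+yy^*=2a^2+2b^2\ge0$. The spectra of $y^*y$ and $yy^*$ agree away from $0$. So by (6),
$$y^*y\le e\ \Longrightarrow\ yy^*\le e\ \Longrightarrow\ y^*y\ge-e.$$
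Scale $z$ so that $x=z^*z$ has $\|x\|\le1$, and take $y=z(e-x)^n$. Then $y^*y=x(e-x)^{2n}\le e$, because $t(1-t)^{2n}\le1$ on $[-1,1]$. Hence $t(1-t)^{2n}\ge-1$ for all $t\in\sigma(x)$ and all $n$. This excludes $t<0$.

**Step 6: the norm.** Put
$$|z|=\|z^*z\|^{1/2}=\sup_{f\in S_e}f(z^*z)^{1/2}.$$
This is a seminorm, by Step 5 and the Cauchy–Schwarz inequality. By (6), $|z^*|=|z|$ and $|a|=\|a\|$ for $a\in V$. It follows that $|z^*z|=|z|^2$ and
$$\max(\|a\|,\|b\|)\le|a+ib|\le\|a\|+\|b\|.$$
So $|\cdot|$ is a complete norm.

If $|z|<1$, the binomial series gives $c\in V$ with $c^2=e-z^*z$. Then $y^*y-(zy)^*(zy)=(cy)^*(cy)\ge0$, so $|zy|\le|y|$. Thus the norm is submultiplicative, and $A$ is a C\*-algebra. Its positive cone is $\overline\Omega$ by (6). ∎

Several ideas here are classical. The tangency argument for (5) comes from Connes's order derivations [Co]. Step 1 is the Kleinecke–Shirokov argument. The product formula and the computation in Step 2 are those of [U] and [AS]. Step 5 is a polynomial form of the Fukamiya–Kaplansky argument.

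## 4. Proof of the theorem

### (ii)⇒(i)

Let $e\in\widetilde\Omega$ be the base point of the orientation. By Lemma 3 and Proposition 4, $A=\widetilde V+i\widetilde V$ is a C\*-algebra with unit $e$ and open positive cone $\widetilde\Omega$. Since $\varphi$ fixes the points of $\Omega$, Lemma 1 gives $\varphi\in G(\widetilde\Omega)$. Extend $\varphi$ complex-linearly. It commutes with the involution, and by (3) it reverses commutators: $\varphi[a,b]=[\varphi b,\varphi a]$.

Suppose first that $e\in\Omega$. Then $\varphi$ preserves $\circ$ by Lemma 3, so $\varphi$ is a \*-anti-automorphism. Hence
$$R=\{z\in A:\varphi(z)=z^*\}$$
is a closed unital real \*-subalgebra of $A$, and so is a real C\*-algebra. Its hermitian part is $V$. Its positive cone consists of the $v\in V$ that are positive in $A$. This set is $\overline\Omega$, since any such $v$ has $v+\varepsilon e\in\widetilde\Omega\cap V=\Omega$ for all $\varepsilon>0$. This proves (i).

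If $e\notin\Omega$, we move the unit. The element $c=\varphi(e)\in\widetilde\Omega$ is central, because $\varphi$ is onto and reverses commutators. So $\psi=c^{-1}\varphi$ lies in $G(\widetilde\Omega)$ and fixes $e$. It therefore preserves $\circ$, and it satisfies $\psi[a,b]=c[\psi b,\psi a]$. The identities
$$[a,b]^2=2a\circ(bab)-ab^2a-ba^2b,\qquad xyx=2x\circ(x\circ y)-x^2\circ y$$
express $[a,b]^2$ through $\circ$. Hence
$$[\psi a,\psi b]^2=\psi([a,b]^2)=c^2[\psi a,\psi b]^2.$$
As $\psi$ is onto and $c+e$ is invertible, $(c-e)[a,b]^2=0$ for all $a,b\in\widetilde V$. The skew-hermitian element $(c-e)[a,b]$ thus has square zero, so it vanishes. Therefore $\psi$ reverses commutators and is an anti-automorphism.

Pick $u\in\Omega$. Since $\psi(u)=c^{-1}u$, we get
$$\varphi(xu^{-1}y)=\varphi(y)u^{-1}\varphi(x).$$
Transport the C\*-structure of $A$ by $x\mapsto u^{1/2}xu^{1/2}$. The new product is $xu^{-1}y$, the unit is $u$, and the involution and cone are unchanged. Now $\varphi$ is a \*-anti-automorphism and the unit lies in $\Omega$, so the construction of $R$ applies. ∎

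### (i)⇒(ii)

The only point that is not a direct verification is uniqueness of the symmetries. The next lemma is a special case of results in [LRW] and [S]; we prove it directly.

**Lemma 5.** *A normal cone has at most one $\tau$-symmetry at a given point $e$.*

*Proof.* Let $s,s'$ be two. By Lemma 2, each reverses order (integrate along segments) and is homogeneous of degree $-1$ (Euler's identity). So $F=s's$ and $F^{-1}$ preserve order, are homogeneous of degree $1$, fix $e$, and have derivative $I$ there.

Let $f\in S_e$ be pure, and let $x\in\Omega$ satisfy $f(x)=1$. The functional
$$q(v)=\inf\{f(y):y\ge0,\ y\ge v\}$$
is sublinear. Choose a linear $h\le q$ with $h(x-e)=q(x-e)$. Then $0\le h\le f$, so $h$ is a multiple of $f$, and $q(x-e)=0$. Thus there are $z$ with $z\ge e$, $z\ge x$ and $f(z)$ arbitrarily close to $1$.

For such $z$ and $t\ge0$ we have $e+tF(x)\le F((1+t)z)$. Applying $F^{-1}$ and then $f$ gives
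$$f\big(F^{-1}(e+tF(x))\big)\le1+t.$$
Differentiating at $t=0$ yields $f(F(x))\le f(x)$. By homogeneity this holds for all $x\in\Omega$ and all pure $f$, so $F(x)\le x$. Likewise $F^{-1}(x)\le x$. Hence $F$ is the identity. ∎

Now let $V$ be the hermitian part of a real C\*-algebra $R$ with unit $e$. Its norm is $\|\cdot\|_e$, so $\Omega$ is normal. The maps $x\mapsto p^{1/2}xp^{1/2}$ show that $\Omega$ is linearly homogeneous. The function $\tau$ is clearly $G$-invariant. It is a tangent norm because $\|q-p\|_p\le\varepsilon<1$ implies
$$(1-\varepsilon)\|v\|_q\le\|v\|_p\le(1+\varepsilon)\|v\|_q.$$

The map $s_p(x)=px^{-1}p$ is an analytic involution. Its fixed point $p$ is isolated, since $ds_p(p)=-I$. The operator
$$-ds_p(x):v\mapsto px^{-1}vx^{-1}p\tag{7}$$
belongs to $G$ and sends $x$ to $s_p(x)$, so $s_p$ preserves $\tau$. By Lemma 5, $\Omega$ is a Finsler symmetric cone. Its transvections at $e$ are the linear fields $\ell_a(x)=\frac12(ax+xa)$. Indeed, these satisfy (1), and their flows $x\mapsto\exp(ta/2)\,x\exp(ta/2)$ lie in $G$.

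All of this also applies to the complex C\*-algebra $A=R+iR$, with hermitian part $\widetilde V$ and open cone $\widetilde\Omega$. Put $J(a)b=\frac i2[a,b]$. Then $\exp tJ(a)$ is conjugation by the unitary $\exp(ita/2)$, and
$$J(J(a)b)x=-\tfrac14[[a,b],x]=[L_b,L_a]x.$$
So $J$ is an orientation.

Finally, $\varphi(x+iy)=x^*+iy^*$, for $x,y\in R$, is a \*-anti-automorphism of $A$. It restricts to a surjective $\|\cdot\|_e$-isometry of $\widetilde V$ with fixed space $V$, and it reverses commutators. Both $\Omega$ and $\widetilde\Omega\cap V$ consist of the positive invertible elements of $V$. Hence (3), (A) and (B) hold. ∎

**Remark 6.** By (7), $s_p(x)=px^{-1}p$ preserves *every* $G$-invariant tangent norm. So every Finsler symmetric structure on the cone of a real or complex C\*-algebra has these symmetries. In particular, the fields $\ell_a$ and the maps $s_ps_q$ are linear.

Together with Lemma 3 and Proposition 4, this gives Chu's complex theorem in sharp form: *a normal Finsler symmetric cone with an orientation is the open cone of a unital complex C\*-algebra if and only if it satisfies (B).*

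## 5. The conventions cannot be dropped

This section is not needed for the proof.

Both examples use the following construction. Let $\Phi$ be a bianalytic map of $\Omega$ onto a Banach space with norm $N$, and put $\nu(p,v)=N(d\Phi(p)v)$. By the Mazur–Ulam theorem, $\nu$-isometries are affine in the chart $\Phi$. So the unique symmetry at each point is the point reflection, and the $\ell_a$ are the constant fields in the chart. If $\nu$ is $G$-invariant, then $\Omega$ is a Finsler symmetric cone.

### Without (A)

Let $V=\{x\in\mathbb R^4:x_1+x_2=x_3+x_4\}$ and $\Omega=V\cap(0,\infty)^4$. This is the cone over a square.

An element of $G$ permutes the four functionals $x_i$ up to positive factors. Their unique linear relation forces the factors to be equal and the partition $\{1,2\},\{3,4\}$ to be preserved. Thus $G$ is not transitive, so (i) fails. But $G$ acts by Euclidean isometries in the chart
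$$\Phi(x)=\big(\log(x_1+x_2),\ \log(x_1/x_2),\ \log(x_3/x_4)\big),$$
so $\Omega$ is a Finsler symmetric cone.

Take $\widetilde V=\mathbb R^4$ with the Euclidean norm, $\widetilde\Omega=(0,\infty)^4$ with $\tau$, and $J=0$. Let $\varphi$ be the orthogonal reflection in $V$. Every requirement except (A) holds.

Surjectivity is needed too. Let $c$ be the space of convergent sequences, and give $\mathbb R^4\oplus c$ its usual cone and $J=0$. The map
$$\varphi(x;y_1,y_2,\dots)=\Big(x;\ \frac{x_1+x_2}2,\ \frac{x_3+x_4}2,\ y_1,y_2,\dots\Big)$$
is an isometry for the order-unit norm. Its fixed space is order isomorphic to the same $V$.

### Without (B)

We construct a normal, linearly homogeneous Finsler symmetric cone for which $J=0$ is an orientation but (i) fails. With $\varphi=\mathrm{id}$, it is an extension of itself that meets every requirement except (B).

We use the projective homogeneity theorem of Irwin and Solecki [IS]. It implies that if $w,w'$ are continuous surjections of the pseudo-arc $Y$ onto $[0,1]$ and $\varepsilon>0$, then $\|w\circ\theta-w'\|_\infty<\varepsilon$ for some homeomorphism $\theta$ of $Y$. The pseudo-arc plays a similar role in Kawamura's and Rambla's counterexample to Wood's conjecture.

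Let $C(K)$ be the ultrapower of the real algebra $C(Y)$ along a free ultrafilter on $\mathbb N$. Put
$$\mathcal W=\{w\in C(K):\min w=0,\ \max w=1\}.$$
Since $Y$ is connected, rescaling shows that each element of $\mathcal W$ is represented by a sequence of surjections $Y\to[0,1]$. Applying the theorem with $\varepsilon=1/n$ in the $n$th coordinate, we see that any two elements of $\mathcal W$ differ by a homeomorphism of $K$. Fix $w\in\mathcal W$ represented by a constant sequence, so that $w(K)=[0,1]$.

**The cone.** Let
$$V=\{(f,g,(h_n)_{n\ge1}):\ f,g,h_n\in C(K),\ \ h_n\to wf+(1-w)g\text{ uniformly}\},$$
with the supremum norm. Let $\Omega$ consist of the elements with positive infimum. It is a normal open cone containing $e=(1,1,1)$.

Given $p=(f,g,h)\in\Omega$, the function $wf/(wf+(1-w)g)$ lies in $\mathcal W$. It therefore equals $w\circ\theta$ for a homeomorphism $\theta$ of $K$. Then $v\mapsto p\cdot(v\circ\theta)$ belongs to $G$ and sends $e$ to $p$. So $\Omega$ is linearly homogeneous.

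**The tangent norm.** View $V$ as a space of functions on a countable disjoint union $X$ of copies of $K$. Each positive functional on $V$ is given by a unique finite positive Radon measure on $X$. For existence, extend it positively to all triples with $(h_n)$ convergent, and remove the mass at $n=\infty$ using the limit relation. For uniqueness, test first on $(0,0,h)$ with $h_n\to0$, and then on arbitrary $f,g$.

Hence the extreme positive functionals are the positive multiples of point evaluations. Their nonzero weak\* limits are these and the positive multiples of $w(k)f(k)+(1-w(k))g(k)$, $k\in K$.

Call two non-proportional extreme functionals *partners* if some combination of them with strictly positive coefficients is such a limit. Up to scalars, the partners are exactly the pairs $f(k),g(k)$ with $0<w(k)<1$. Let $\nu(p,v)$ be the supremum of the numbers
$$\Big|\frac{\rho(v)}{\rho(p)}\Big|\quad(\rho\text{ extreme, with no partner}),\qquad\Big|\frac{\rho(v)}{\rho(p)}-\frac{\rho'(v)}{\rho'(p)}\Big|\quad(\rho,\rho'\text{ partners}).$$
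This definition uses only the order and topology of $V$, so $\nu$ is $G$-invariant.

The map $\Phi(f,g,h)=(y,t)=(\log(f/g),(\log h_n))$ is bianalytic onto the Banach space of pairs with $y\in C(K)$ and $(t_n)$ convergent in $C(K)$. With $t_\infty=\lim t_n$, its inverse is given by
$$h_n=\exp t_n,\qquad g=\frac{\exp t_\infty}{w\exp y+1-w},\qquad f=g\exp y.$$
In this chart $\nu$ is the constant equivalent norm
$$N(y,t)=\max\Big\{\sup_n\|t_n\|,\ \sup_{0<w<1}|y|,\ \sup_{w=1}|t_\infty-y|,\ \sup_{w=0}|t_\infty+y|\Big\}.$$
So $\Omega$ is a Finsler symmetric cone.

**The orientation.** The symmetry at $e$ is
$$s(f,g,h)=(g/Q,\ f/Q,\ 1/h),\qquad Q=(wf+(1-w)g)(wg+(1-w)f).$$
Formula (4) did not use (B), and it shows that $\circ$ is computed pointwise. On each $h_n(k)$ it is ordinary multiplication. On each pair $(f(k),g(k))$ it is a commutative product on $\mathbb R^2$. This product has unit $(1,1)$, because $s$ is homogeneous of degree $-1$.

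The multiplication operators of a two-dimensional unital algebra commute. Hence $[L_a,L_b]=0$ for all $a,b$, and $J=0$ is an orientation.

**Failure of (i).** The translation $(y,t)\mapsto(y+\log2,t)$ is a product of two symmetries. Where $w=\frac12$, it replaces $g$ by $g(f+g)/(2f+g)$, so it is not linear on $\Omega$. By Remark 6, (i) fails.

By Lemma 3 and Proposition 4, the fields $\ell_a$ of this cone cannot all be linear, contrary to the assertion quoted in [C1, §2]. The linearity criterion in [C2, §2] says that an analytic vector field on $\Omega$ commuting with the Euler field is linear. In fact, commuting gives only homogeneity of degree one, as the field $\sqrt{x_1x_2}\,\partial/\partial x_1$ on $(0,\infty)^2$ shows.
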